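\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\setlist[enumerate,2]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rE}{\mathrm{E}}
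\newcommand{\rR}{\mathrm{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\lw}{{\textstyle\bigwedge}}

\title[Cohomology of super Grassmannians]{Cohomology of super Grassmannians:\\ a short proof of the Sam--Snowden theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden showed that the cohomology of the structure sheaf of a super Grassmannian is the tensor product of the singular cohomology of a Grassmannian with the syzygies of a determinantal variety. We give a short proof. In a stable range, Bott's theorem identifies the cohomology directly with the Hodge cohomology of a Grassmannian. Outside this range, the tensor product is the Leray--Hirsch decomposition for a two-step flag supervariety. The argument uses neither rational singularities nor Lascoux's description of the syzygies, and it shows that the decomposition is one of algebras.
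\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure sheaf of an ordinary Grassmannian has no higher cohomology. For a super Grassmannian it can have a great deal, and Sam and Snowden \cite{SS} determined all of it by studying the singularities of an analog of the Grothendieck--Springer resolution. The purpose of this paper is to deduce their theorem from Bott's theorem and a few formal arguments.

\subsection{The theorem}

Let $V=V_0\oplus V_1$ be a complex super vector space of dimension $n|m$. Let $G=\GL(V)$ be the general linear supergroup, and let $G_0=\GL(V_0)\times\GL(V_1)$. Fix $0\le r\le n$ and $0\le s\le m$, and put $X=\Gr_{r|s}(V)$. Reversing parity identifies $X$ with $\Gr_{s|r}(\bC^{m|n})$, so it is enough to treat $r\ge s$.

\begin{theorem}\label{main}
Assume $r\ge s$.
\begin{enumerate}
\item If $n-m\ge r-s$, then there is a natural isomorphism of graded algebras
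\[
\rH^*(X,\cO_X)\cong \rH^*_{\sing}(\Gr_s(V_1),\bC),
\]
and $G$ acts trivially on $\rH^*(X,\cO_X)$.
\item If $r-s\ge n-m$, put $a=n+s-r$ and
\[
A=\rH^*_{\sing}(\Gr_s(\bC^a),\bC),\qquad T=\Gr_{n|a}(V),\qquad E=\rH^*(T,\cO_T).
\]
\begin{enumerate}
\item The graded algebra $\rH^*(X,\cO_X)^G$ is naturally isomorphic to $A$.
\item There is a natural $G$-equivariant isomorphism $A\otimes E\cong\rH^*(X,\cO_X)$ of graded $A$-algebras.
\item Let $S=\Sym(V_0\otimes V_1^*)$, and let $Z_0\subset\Hom(V_0,V_1)$ be the variety of maps of rank at most $a$. As representations of $G_0$,
\[
E^i=\bigoplus_{p\ge0}\Tor^S_p(\cO_{Z_0},\bC)_{i+p}.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{SS}, with a small addition. There, (b)(ii) is an isomorphism of equivariant $A$-modules for some representation $E$ satisfying (b)(iii). Here $E$ is the cohomology of a second super Grassmannian, and the isomorphism respects products.

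\subsection{General approach}

The ordinary variety underlying $X$ is $\Gr_r(V_0)\times\Gr_s(V_1)$, and the associated graded of $\cO_X$ is an exterior algebra $\lw\xi$. In case (a), we push $\lw\xi$ forward to the second factor. The two inequalities ensure that every partition in the Cauchy decomposition of $\lw\xi$ fits in an $r\times(n-r)$ rectangle, where Bott's theorem becomes an orthogonality relation. What survives is the algebra of differential forms on $\Gr_s(V_1)$, and (a) follows.

In case (b), let $Y$ be the supervariety of flags $R\subset L\subset V$ with $\dim R=r|s$ and $\dim L=n|a$. It has two projections
\[
X\xleftarrow{\ \pi\ }Y\xrightarrow{\ \rho\ }T.
\]
The value of $a$ is chosen so that (a) applies to the fibers of \emph{both} maps. The fibers of $\pi$ have cohomology $\bC$, so $X$ and $Y$ have the same cohomology. The fibers of $\rho$ have cohomology $A$, and Leray--Hirsch gives $A\otimes E$. Finally, the associated graded of $\cO_T$ is the exterior algebra classically used to compute the syzygies of $Z_0$.

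\subsection{Relation to earlier work}

The proof in \cite{SS} expresses the cohomology of $\lw\xi$ through the syzygies of a finite cover of $Z_0\times\Hom(V_1,V_0)$. Identifying that cover takes up \cite[\S\S3--5]{SS}: it involves splitting rings, normality criteria, the representations of a cyclic quiver, and a proof that the cover has rational singularities. Lascoux's explicit resolution \cite{La} is then used twice, to degenerate a spectral sequence and to split extensions of $G$-modules. The later papers \cite{Sa,SS2} extend this method to other bundles and to periplectic Grassmannians. We need none of these steps, and we do not recover the results about the cover itself.

Several of our ingredients are known. The spectral sequence \eqref{eq:ss} is also the starting point of \cite{SS}. Lemma~\ref{lem:kapranov} is Kapranov's duality between two exceptional collections \cite{Ka}, and Proposition~\ref{prop:key} is a cohomological counterpart of Kempf's work on varieties of complexes \cite{Ke}. Proposition~\ref{prop:syz} is the first step of the Kempf--Lascoux--Weyman method \cite[Chs.~5--6]{We}. Its interpretation in super geometry, which explains the supergroup action found by Pragacz and Weyman \cite{PW}, is due to \cite{SS}. We prove all three statements below.

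Comparing flag supervarieties by a Leray spectral sequence is a standard device; see \cite[\S4]{GS} and \cite[\S6]{Sa}. Auxiliary flags also occur in \cite[\S5.2]{SS}, where they serve to study singularities. The classes we use for Leray--Hirsch are instances of the ``coherent Chern classes'' proposed in \cite[\S1.5]{SS}. For a different family of flag supervarieties, the cohomology of the structure sheaf was computed from Bott's theorem in \cite{GGNW}.

\subsection{Comments}

Our argument addresses two questions from \cite[\S1.5]{SS}. One asks for a direct link between $\rH^*(X,\cO_X)$ and singular cohomology; this is provided by \eqref{eq:forms}. The other asks why \eqref{eq:ss} degenerates, without appeal to the combinatorics of Lascoux's resolution; see Remark~\ref{rmk:degen}.

\subsection{Outline}

Background is collected in \S\ref{s:prep}. The one real calculation, which takes place on an ordinary Grassmannian, is in \S\ref{s:ext}. We prove Theorem~\ref{main}(a) in \S\ref{s:stable} and Theorem~\ref{main}(b) in \S\ref{s:general}.

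\subsection{Conventions}

We work over $\bC$ and abbreviate $\rH^*(M,\cO_M)$ to $\rH^*(\cO_M)$. The Schur functor of a partition $\lambda$ is $\bS_\lambda$, and $\lambda^\dagger$ is the transposed partition. We use the Cauchy decompositions \cite[\S2.3]{We}
\[
\Sym(B\otimes C)=\bigoplus_\lambda \bS_\lambda B\otimes\bS_\lambda C,\qquad
\lw(B\otimes C)=\bigoplus_\lambda \bS_\lambda B\otimes\bS_{\lambda^\dagger}C.
\]

\section{Some preparatory material}\label{s:prep}

\subsection{The super Grassmannian}\label{ss:grass}

We recall the basic structure of $X$ from \cite[Ch.~4, \S3]{Ma}. Let $\cR$ and $\cQ$ be its tautological sub and quotient bundles, and let $\cJ\subset\cO_X$ be the ideal generated by the odd functions. This ideal cuts out
\[
X_{\ord}=X_0\times X_1,\qquad X_0=\Gr_r(V_0),\qquad X_1=\Gr_s(V_1).
\]
Write $\cR_i$ and $\cQ_i$ for the tautological bundles on $X_i$, and for their pullbacks to $X_{\ord}$. The associated graded of $\cO_X$ for the $\cJ$-adic filtration is $\lw\xi$, where $\xi=\cJ/\cJ^2$ is the odd part of the cotangent bundle $\cR\otimes\cQ^*$ restricted to $X_{\ord}$. Thus
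\begin{equation}\label{eq:xi}
\xi=(\cR_0\otimes\cQ_1^*)\oplus(\cR_1\otimes\cQ_0^*).
\end{equation}
The filtration is finite, so it gives a convergent spectral sequence of algebras
\begin{equation}\label{eq:ss}
\rE_1^{p,i-p}=\rH^i(X_{\ord},\lw^p\xi)\implies\rH^i(\cO_X).
\end{equation}
All of this is functorial for even injections $V'\to V$. For the embedding $X'=\Gr_{r|s}(V')\to X$, the map $\xi|_{X'_{\ord}}\to\xi'$ is induced by the identity of $\cR_i$ and the inclusions $\cQ_i'\to\cQ_i$.

\subsection{The Leray--Hirsch lemma}

Call a morphism $\rho\colon Y\to T$ of smooth supervarieties a \emph{fibration} if, Zariski locally on $T$, it is the projection from a product with a smooth supervariety $F$ such that $F_{\ord}$ is projective. The relative super Grassmannian of a vector bundle is an example.

\begin{lemma}\label{lem:LH}
Let $\rho\colon Y\to T$ be a fibration. Let $U\subset\rH^*(\cO_Y)$ be a graded subspace, of even parity, which restricts isomorphically onto $\rH^*(\cO_{Y_t})$ for every $\bC$-point $t$ of $T$. Then the map
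\[
U\otimes\rH^*(\cO_T)\to\rH^*(\cO_Y),\qquad u\otimes e\mapsto u\cdot\rho^*(e)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
A homogeneous basis of $U$ defines a morphism $\bigoplus_j U^j\otimes\cO_T[-j]\to\rR\rho_*\cO_Y$ in the derived category of $\cO_T$-modules, which induces the stated map on hypercohomology. We check that it is an isomorphism on cohomology sheaves. Over an affine open $T'$ on which $\rho$ is a product, a \v{C}ech cover of $F$ shows that $\rR^j\rho_*\cO_Y=\rH^j(\cO_F)\otimes\cO_{T'}$. So $\rR^j\rho_*\cO_Y$ is locally free of finite rank, with fiber $\rH^j(\cO_{Y_t})$ at $t$. The map $U^j\otimes\cO_T\to\rR^j\rho_*\cO_Y$ is bijective on each fiber by hypothesis, and is therefore an isomorphism by Nakayama's lemma.
\end{proof}

\section{An exterior algebra on the ordinary Grassmannian}\label{s:ext}

Throughout this section we work on $X_0=\Gr_r(V_0)$, and put $q=n-r$.

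\subsection{Statement of results}

We fix the following data:
\begin{itemize}
\item vector spaces $B$ and $C$ with $\dim B\le r$ and $\dim C\le q$;
\item the vector bundle $\zeta=(\cR_0\otimes C)\oplus(B\otimes\cQ_0^*)$;
\item the algebra $D=\bigoplus_j D^j$, where $D^j=\rH^j(X_0,\lw^{2j}\zeta)$;
\item the class $\theta\in\rH^1(X_0,\cR_0\otimes\cQ_0^*)$ of the extension $0\to\cR_0\to V_0\otimes\cO_{X_0}\to\cQ_0\to0$.
\end{itemize}
Since $\cR_0\otimes\cQ_0^*\otimes B\otimes C$ is a summand of $\lw^2\zeta$, the class $\theta$ defines a linear map $B\otimes C\to D^1$. The even part of $\lw\zeta$ is commutative, so elements of $D^1$ anticommute. We therefore obtain a $\GL(B)\times\GL(C)$-equivariant homomorphism of graded algebras
\[
\phi\colon\lw(B\otimes C)\to D.
\]

\begin{proposition}\label{prop:key}
We have $\rH^j(X_0,\lw^p\zeta)=0$ for $p\ne2j$, and $\phi$ is an isomorphism.
\end{proposition}

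\subsection{Orthogonality}

We use Bott's theorem in the following form \cite[Corollary~4.1.9]{We}. Let $\alpha\in\bZ^q$ and $\beta\in\bZ^r$ be weakly decreasing, let $\delta=(q-1,q-2,\ldots,-r)$, and put $\gamma=(\alpha,\beta)+\delta$. If $\gamma$ has a repeated entry, then $\bS_\alpha\cQ_0\otimes\bS_\beta\cR_0$ has no cohomology. Otherwise its cohomology is concentrated in degree $\#\{k<l:\gamma_k<\gamma_l\}$. In that degree it is the irreducible representation of $\GL(V_0)$ whose highest weight is obtained by sorting $\gamma$ into decreasing order and subtracting $\delta$.

\begin{lemma}[Kapranov]\label{lem:kapranov}
Let $\lambda$ and $\mu$ be partitions with at most $r$ rows and at most $q$ columns. Then $\rH^k(X_0,\bS_\lambda\cR_0\otimes\bS_{\mu^\dagger}\cQ_0^*)$ is one-dimensional if $\lambda=\mu$ and $k=|\mu|$, and is zero otherwise.
\end{lemma}

\begin{proof}
Here $\gamma=(x_q,\ldots,x_1,y_1,\ldots,y_r)$, with $x_j=j-1-\mu^\dagger_j$ and $y_i=\lambda_i-i$. Both blocks are strictly decreasing, and all entries lie in the $n$-element set $I=\{-r,\ldots,q-1\}$. For $1\le i\le r$ and $1\le j\le q$, the number
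\[
(\mu_i-i)-x_j=(\mu_i-j)+(\mu_j^\dagger-i)+1
\]
is positive if $(i,j)$ is a box of $\mu$, and negative if not. In particular it is never zero, so the $r$ numbers $\mu_i-i$ form the complement of $\{x_1,\ldots,x_q\}$ in $I$. Hence $\gamma$ has distinct entries exactly when $\lambda=\mu$. In that case $\gamma$ is a permutation of $\delta$, with one inversion for each box of $\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

The Cauchy decomposition gives
\[
\lw^p\zeta=\bigoplus_{|\lambda|+|\mu|=p}(\bS_\lambda\cR_0\otimes\bS_{\lambda^\dagger}C)\otimes(\bS_\mu B\otimes\bS_{\mu^\dagger}\cQ_0^*).
\]
By our bounds on $\dim B$ and $\dim C$, in every non-zero summand both $\lambda$ and $\mu$ have at most $r$ rows and at most $q$ columns. Lemma~\ref{lem:kapranov} now gives the vanishing statement, and shows that
\[
\dim D^j=\sum_{|\lambda|=j}\dim(\bS_\lambda B\otimes\bS_{\lambda^\dagger}C)=\dim\lw^j(B\otimes C).
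\]
It remains to prove that $\phi$ is injective. We may assume that $B$ and $C$ are non-zero, so that $0<r<n$. The tautological sequence is then non-split, as $\cR_0$ has no global sections. Thus $\theta\ne0$, and $\phi$ identifies $B\otimes C$ with $D^1$.

Choose linear maps $g\colon B\to V_0$ and $f\colon V_0\to C^*$ with $fg\ne0$. They induce maps $B\otimes\cQ_0^*\to\cO_{X_0}$ and $\cR_0\otimes C\to\cO_{X_0}$, and so a map $\zeta\to\cO_{X_0}$. If this map vanished at a point $R\in X_0$, we would have $g(B)\subset R\subset\ker f$, which is impossible. So it is surjective, and its Koszul complex $\lw\zeta$ is an exact complex of sheaves. As this complex is a differential graded algebra, its hypercohomology spectral sequence
\[
\rE_1^{-p,j}=\rH^j(X_0,\lw^p\zeta)\implies0
\]
is multiplicative. The first page is the algebra $D$, placed on the line $p=2j$. The differential $d_k$ sends $(p,j)$ to $(p-k,j-k+1)$, so only $d_2$ can be non-zero. Thus $d_2$ is a graded derivation of $D$ of degree $-1$ with no homology, and in particular $1\in D^0$ is a boundary. The restriction of $d_2$ to $D^1$ is therefore a non-zero linear form $\ell$ on $B\otimes C$. By the Leibniz rule, $d_2\circ\phi=\phi\circ\iota_\ell$, where $\iota_\ell$ is contraction with $\ell$.

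It follows that $\ker\phi$ is stable under $\iota_\ell$. It is also stable under $\GL(B)\times\GL(C)$, which acts irreducibly on $(B\otimes C)^*$. Hence it is stable under contraction with every linear form. Any non-zero homogeneous element of an exterior algebra can be carried to $1$ by a sequence of contractions. Since $\phi(1)\ne0$, we conclude that $\ker\phi=0$. \qed

\section{Cohomology in the stable range}\label{s:stable}

Say that $\Gr_{r|s}(\bC^{n|m})$ is \emph{stable} if $s\le r$ and $m-s\le n-r$. These are the hypotheses of Theorem~\ref{main}(a), which we now prove, with the naturality made precise.

\begin{theorem}\label{thm:stable}
Suppose that $X=\Gr_{r|s}(V)$ is stable.
\begin{enumerate}
\item There is a canonical isomorphism of graded algebras $\rH^*(\cO_X)\cong\rH^*_{\sing}(X_1,\bC)$.
\item Let $V'\to V$ be an even injection such that $X'=\Gr_{r|s}(V')$ is also stable. Then $\rH^*(\cO_X)\to\rH^*(\cO_{X'})$ corresponds to pullback in singular cohomology along $X_1'\to X_1$. In particular, it is surjective.
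\item The space $\rH^*(\cO_X)$ has even parity, and $G$ acts trivially on it.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\pr\colon X_0\times X_1\to X_1$ be the projection, and recall that $\Omega^1_{X_1}=\cR_1\otimes\cQ_1^*$. By \eqref{eq:xi}, the class $\theta$ defines a map $\Omega^1_{X_1}\to\rR^1\pr_*(\lw^2\xi)$, which extends to a map of sheaves of algebras
\begin{equation}\label{eq:forms}
\bigoplus_j\Omega^j_{X_1}\longrightarrow\bigoplus_j\rR^j\pr_*(\lw^{2j}\xi).
\end{equation}
Over an open subset of $X_1$ on which $\cR_1$ and $\cQ_1$ are trivial, $\xi$ is the pullback of the bundle $\zeta$ of \S\ref{s:ext}, with $\dim B=s$ and $\dim C=m-s$. Stability is exactly the hypothesis of Proposition~\ref{prop:key}. So \eqref{eq:forms} is an isomorphism, and $\rR^j\pr_*(\lw^p\xi)=0$ for $p\ne2j$. By the Leray spectral sequence, the odd exterior powers of $\xi$ have no cohomology, and
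\[
\rH^i(X_{\ord},\lw^{2j}\xi)=\rH^{i-j}(X_1,\Omega^j_{X_1}).
\]
The singular cohomology of $X_1$ is spanned by Schubert classes. By Hodge theory, the right side therefore vanishes unless $i=2j$, when it is $\rH^{2j}_{\sing}(X_1,\bC)$.

Thus the first page of \eqref{eq:ss} is zero in odd total degree, and has at most one non-zero term in each even total degree. The spectral sequence degenerates, with no extension problem, and
\[
\rH^{2j}(\cO_X)=\rH^{2j}(X_{\ord},\lw^{2j}\xi)=\rH^j(X_1,\Omega^j_{X_1})=\rH^{2j}_{\sing}(X_1,\bC),\qquad \rH^{2j+1}(\cO_X)=0.
\]
These identifications respect products, since \eqref{eq:forms}, the two spectral sequences, and the Hodge decomposition do.\footnote{Depending on conventions, the product of the $j$th and $k$th pieces may change by the Koszul sign $(-1)^{jk}$. Rescaling the $j$th piece by $(-1)^{j(j-1)/2}$ removes it.}

(b) The tautological extension on $X_0'$ is obtained from that on $X_0$ by restricting and then pulling back along $\cQ_0'\to\cQ_0$. So $\theta$ maps to $\theta'$. It follows that, for $j=1$, the isomorphisms \eqref{eq:forms} for $X$ and $X'$ identify restriction with the natural map from $\cR_1\otimes\cQ_1^*$ to $\cR_1'\otimes(\cQ_1')^*$, which is pullback of $1$-forms. By multiplicativity, they identify restriction with pullback of $j$-forms for all $j$. The remaining steps in (a) are functorial, which proves the first claim. Surjectivity holds because $\rH^*_{\sing}(X_1',\bC)$ is generated by the Chern classes of $\cR_1'$, and this bundle is the restriction of $\cR_1$.

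(c) The parity is even because only even exterior powers of $\xi$ contribute. Applying (b) to automorphisms of $V$ shows that $G_0$ acts through its action on $\rH^*_{\sing}(X_1,\bC)$, which is trivial as $G_0$ is connected. The odd part of the Lie superalgebra of $G$ reverses parity, so it acts by zero. Hence $G$ acts trivially.
\end{proof}

\section{Cohomology outside the stable range}\label{s:general}

In this section we prove Theorem~\ref{main}(b). We assume $r\ge s$ and $r-s\ge n-m$, and use the notation $a$, $A$, $T$, $E$, $S$, $Z_0$ of the theorem. Note that $s\le a\le m$, so that $T$ is defined.

\subsection{Syzygies}

We begin with part (iii).

\begin{proposition}\label{prop:syz}
We have $E^i=\bigoplus_{p\ge0}\Tor_p^S(\cO_{Z_0},\bC)_{i+p}$ as representations of $G_0$. Moreover, $E^{G_0}=\bC\cdot1$.
\end{proposition}

\begin{proof}
We have $T_{\ord}=\Gr_a(V_1)$. Let $\cL_1$ be its tautological subbundle, and put $W=\Hom(V_0,V_1)$ and $\eta=V_0\otimes\cL_1^*$. For $T$, the bundle \eqref{eq:xi} is $\xi_T=V_0\otimes(V_1/\cL_1)^*$, so there is an exact sequence
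\[
0\to\xi_T\to W^*\otimes\cO_{T_{\ord}}\to\eta\to0.
\]
A scalar $t\in\GL(V_0)$ acts trivially on $T_{\ord}$, and by $t^k$ on $\lw^k\xi_T$. As these weights are distinct, the spectral sequence \eqref{eq:ss} for $T$ degenerates, and the weight $k$ part of $E^i$ is $\rH^i(T_{\ord},\lw^k\xi_T)$. The weight zero part of $E$ is $\rH^*(\cO_{T_{\ord}})=\bC$, which proves the second statement.

By the Cauchy decomposition, $\Sym\eta$ is the sum of the bundles $\bS_\lambda V_0\otimes\bS_\lambda\cL_1^*$ over partitions $\lambda$ with at most $a$ rows. By the Borel--Weil case of Bott's theorem, $\bS_\lambda\cL_1^*$ has no higher cohomology, and $\bS_\lambda V_1^*$ maps isomorphically to its space of sections. So $\Sym\eta$ has no higher cohomology, and $S\to\rH^0(T_{\ord},\Sym\eta)$ is surjective. The kernel consists of the polynomials that vanish on $\Hom(V_0,L_1)$ for every $a$-dimensional $L_1\subset V_1$. This is the ideal of $Z_0$, and so $\rH^0(T_{\ord},\Sym\eta)=\cO_{Z_0}$.

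Now consider the Koszul complex
\[
0\to\lw^k\xi_T\to\lw^kW^*\otimes\cO_{T_{\ord}}\to\lw^{k-1}W^*\otimes\eta\to\cdots\to\Sym^k\eta\to0.
\]
It is exact, as one sees by locally splitting the sequence above. It is therefore an acyclic resolution of $\lw^k\xi_T$. The global sections of this resolution form the degree $k$ part of the Koszul complex $\lw W^*\otimes\cO_{Z_0}$, which computes $\Tor^S(\cO_{Z_0},\bC)$. Hence $\rH^i(T_{\ord},\lw^k\xi_T)=\Tor^S_{k-i}(\cO_{Z_0},\bC)_k$. Summing over $k$ gives the first statement.
\end{proof}

\subsection{Two fibrations}

Let $Y$ be the supervariety of flags $R\subset L\subset V$ with $\dim R=r|s$ and $\dim L=n|a$. Let $\pi\colon Y\to X$ and $\rho\colon Y\to T$ be the projections, which are $G$-equivariant.

\begin{proposition}\label{prop:pi}
The map $\pi^*\colon\rH^*(\cO_X)\to\rH^*(\cO_Y)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $q=n-r=a-s$. Then $\pi$ is the relative super Grassmannian $\Gr_{q|q}(\cQ)$, so it is a fibration with fiber
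\[
\Gr_{q|q}(\bC^{q|m-s})\cong\Gr_{q|q}(\bC^{m-s|q}).
\]
The right side is stable, since $q\le m-s$. By Theorem~\ref{thm:stable}, its cohomology is the singular cohomology of $\Gr_q(\bC^q)$, which is a point. Now apply Lemma~\ref{lem:LH} with $U=\bC\cdot1$.
\end{proof}

The map $\rho$ is also a fibration: it is $\Gr_{r|s}(\cL)$, where $\cL$ is the tautological subbundle on $T$. A $\bC$-point of $T$ is a subspace $L=V_0\oplus L_1$ with $\dim L_1=a$, and $\pi$ identifies the fiber of $\rho$ over this point with
\[
F_L=\Gr_{r|s}(L)\subset X.
\]
Since $s\le r$ and $a-s=n-r$, this super Grassmannian is stable. Theorem~\ref{thm:stable} thus gives an isomorphism $\rH^*(\cO_{F_L})=A$, which does not depend on the choice of a basis of $L_1$.

\begin{proposition}\label{prop:extend}
There is a graded subspace $U\subset\rH^*(\cO_X)^G$, of even parity, which restricts isomorphically onto $\rH^*(\cO_{F_L})$ for every $L$.
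\end{proposition}

\begin{proof}
Put $V^+=V\oplus\bC^{m-a|0}$. Then $X^+=\Gr_{r|s}(V^+)$ is stable, since $(n+m-a)-r=m-s$. Fix one $L$. The inclusions $L\subset V\subset V^+$ give restriction maps
\[
\rH^*(\cO_{X^+})\to\rH^*(\cO_X)\to\rH^*(\cO_{F_L}),
\]
whose composition is surjective by Theorem~\ref{thm:stable}(b). The first map is equivariant for $G\subset\GL(V^+)$, so by Theorem~\ref{thm:stable}(c) its image consists of $G$-invariant classes of even parity. Take $U$ to be a graded subspace of this image that maps isomorphically onto $\rH^*(\cO_{F_L})$. The group $G_0$ fixes $U$ pointwise and is transitive on the $\bC$-points of $T$, so the same $U$ works for every $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}

Identify $\rH^*(\cO_X)$ with $\rH^*(\cO_Y)$ by Proposition~\ref{prop:pi}, and let $U$ be as in Proposition~\ref{prop:extend}. Lemma~\ref{lem:LH}, applied to $\rho$, shows that
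\begin{equation}\label{eq:product}
U\otimes E\to\rH^*(\cO_X),\qquad u\otimes e\mapsto u\cdot\rho^*(e)
\end{equation}
is an isomorphism. It is $G$-equivariant, because $\rho$ is equivariant and $G$ acts trivially on $U$.

Since $E^{G_0}=\bC\cdot1$, taking $G_0$-invariants in \eqref{eq:product} gives $\rH^*(\cO_X)^{G_0}=U$. As $U$ consists of $G$-invariants, it follows that $U=\rH^*(\cO_X)^G$. In particular, $U$ is a subalgebra, and does not depend on any choices. Restriction to $F_L$ is then an isomorphism of graded algebras $U\to A$, and it is independent of $L$ by $G_0$-equivariance. This proves (i).

The elements of $U$ have even degree and even parity, so they are central in $\rH^*(\cO_X)$. Since $\rho^*$ is a ring homomorphism, \eqref{eq:product} is an isomorphism of graded $A$-algebras. This proves (ii), and (iii) is Proposition~\ref{prop:syz}. \qed

\begin{remark}\label{rmk:degen}
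The proof of (b) did not use the spectral sequence \eqref{eq:ss} for $X$ itself, but it explains why that sequence degenerates. Replace each supervariety $M$ in this section by $(M_{\ord},\gr\cO_M)$, and replace $G$ by $G_0$. The maps $\pi$ and $\rho$ remain fibrations. The cohomology of $T$ and of the stable Grassmannians, and the restriction maps between the latter, are unchanged, by the proofs of Proposition~\ref{prop:syz} and Theorem~\ref{thm:stable}. The same argument therefore gives $\rH^*(X_{\ord},\lw\xi)\cong A\otimes E$. So the first page of \eqref{eq:ss} has the same finite dimension as its limit, and all differentials vanish.
\end{remark}

\begin{thebibliography}{GGNW}

\bibitem[GGNW]{GGNW} D.~Grantcharov, N.~Grantcharov, D.~K. Nakano, J.~Wu. On BBW parabolics for simple classical Lie superalgebras. arXiv:1810.06980.

\bibitem[GS]{GS} C.~Gruson, V.~Serganova. Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras. \emph{Proc. Lond. Math. Soc.} (3) \textbf{101} (2010), 852--892. arXiv:0906.0918.

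\bibitem[Ka]{Ka} M.~M. Kapranov. On the derived categories of coherent sheaves on some homogeneous spaces. \emph{Invent. Math.} \textbf{92} (1988), 479--508.

\bibitem[Ke]{Ke} G.~R. Kempf. Images of homogeneous vector bundles and varieties of complexes. \emph{Bull. Amer. Math. Soc.} \textbf{81} (1975), 900--901.

\bibitem[La]{La} A.~Lascoux. Syzygies des vari\'et\'es d\'eterminantales. \emph{Adv. Math.} \textbf{30} (1978), 202--237.

\bibitem[Ma]{Ma} Yu.~I. Manin. \emph{Gauge Field Theory and Complex Geometry}. Second edition, Grundlehren der mathematischen Wissenschaften \textbf{289}, Springer, 1997.

\bibitem[PW]{PW} P.~Pragacz, J.~Weyman. Complexes associated with trace and evaluation. Another approach to Lascoux's resolution. \emph{Adv. Math.} \textbf{57} (1985), 163--207.

\bibitem[Sa]{Sa} S.~V Sam. Borel--Weil factorization for super Grassmannians. arXiv:2407.05167.

\bibitem[SS1]{SS} S.~V Sam, A.~Snowden. Cohomology of flag supervarieties and resolutions of determinantal ideals. arXiv:2108.00504.

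\bibitem[SS2]{SS2} S.~V Sam, A.~Snowden. Cohomology of flag supervarieties and resolutions of determinantal ideals.~II. arXiv:2412.20797.

\bibitem[We]{We} J.~Weyman. \emph{Cohomology of Vector Bundles and Syzygies}. Cambridge Tracts in Mathematics \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
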